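\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Comp}{\mathbb K}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RKK}{\mathrm{RKK}}
\newcommand{\Rep}{\mathrm R}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
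\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ctau}{C_\tau}
\newcommand{\Ah}{\widehat A}
\newcommand{\Deltah}{\widehat\Delta}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A Lefschetz formula for arbitrary endomorphisms]
{A Lefschetz fixed-point formula for arbitrary endomorphisms of orbifold C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $G$ act properly and cocompactly on a manifold $X$. We show that the Lefschetz number of every endomorphism of $C_0(X)\rtimes G$ is a sum of local indices attached to its fixed orbits. The endomorphism need not come from a covariant pair, or from any map of $X$. Its derivative at a fixed point is a matrix with noncommuting entries, which has a self-adjoint determinant. The index of a nondegenerate fixed orbit is an average of equivariant signatures of such determinants, and every $C^1$ endomorphism has small perturbations with only nondegenerate fixed orbits. For covariant pairs we recover the formula of Echterhoff, Emerson and Kim.
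\end{abstract}

\subjclass[2020]{19K35, 46L80, 55M20}

\maketitle

\section{Introduction}

Our aim is a fixed-point formula that applies to all endomorphisms of an orbifold $C^*$-algebra. Let $G$ be a countable group acting properly, cocompactly and isometrically on a Riemannian manifold $X$, and put $A=C_0(X)\rtimes G$. By an \emph{endomorphism} we mean any $*$-homomorphism $\alpha\colon A\to A\otimes\Comp$, where $\Comp=\Comp(\ell^2\mathbb N)$. This includes the homomorphisms $A\to A$. By the stabilization theorem, it also includes all countably generated Hilbert $A$-modules on which $A$ acts by compact operators. The \emph{Lefschetz number} of $\alpha$ is
\[
\Lef(\alpha)=\Tr(\alpha_*\mid \K_0(A)\otimes\Q)-\Tr(\alpha_*\mid \K_1(A)\otimes\Q).
\]

Echterhoff, Emerson and Kim \cite{EEK} computed this number when $\alpha(f[g])=(f\circ\phi)[\zeta(g)]$, for an automorphism $\zeta$ of $G$ and a smooth map $\phi\colon X\to X$ in general position. Their answer is a sum over fixed orbits, in which each term averages signs of Jacobian determinants over subgroups of the isotropy group. A general endomorphism does not preserve $C_0(X)$ and induces no map of the orbit space. So we must first say what its fixed points and its derivative are.

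For $x\in X$, let $\pi_x$ be the representation of $A$ on $\ell^2G$ given by $\pi_x(f[g])e_k=f(gkx)e_{gk}$, and let $r_he_k=e_{kh^{-1}}$. Put $\alpha_x=(\pi_x\otimes\mathrm{id})\circ\alpha$. This is a representation of $A$ by compact operators on $\cH=\ell^2G\otimes\ell^2\mathbb N$. We call $p\in X$ a \emph{fixed point} of $\alpha$ if the finite-dimensional space
\[
W_p=\{w\in\cH \mid \alpha_p(f)w=f(p)w\text{ for all }f\in C_0(X)\}
\]
is nonzero. Equivalently, $\pi_p$ and $\pi_p\circ\alpha$ have an irreducible subrepresentation in common. The fixed points form a closed invariant set $\Fix(\alpha)$. The isotropy group $G_p$ acts unitarily on $W_p$ by $h\cdot w=r_h\alpha_p(f[h])w$, for any $f$ with $f(p)=1$.

We say that $\alpha$ is \emph{differentiable at $p$} if $x\mapsto\alpha_x(f)$ is norm differentiable at $p$ for all $f\in C_c^\infty(X)$. We say that $\alpha$ is $C^1$ if all the maps $x\mapsto\alpha_x(f[g])$, with $f\in C_c^\infty(X)$ and $g\in G$, are $C^1$. Let $f_1,\dots,f_n\in C_c^\infty(X)$ restrict to coordinates $x_1,\dots,x_n$ near a fixed point $p$, and let $P$ be the projection onto $W_p$. The \emph{derivative} $D_p\alpha\in\End(T_pX)\otimes\End(W_p)$ is the matrix with entries
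\begin{equation}\label{eq:derivative}
(D_p\alpha)_{jk}=P\,\frac{\partial\,\alpha_x(f_j)}{\partial x_k}\Big|_{x=p}\,P.
\end{equation}
We call $p$ \emph{nondegenerate} if $1-D_p\alpha$ annihilates no nonzero tensor $\xi\otimes w$ with $\xi\in T_pX$ and $w\in W_p$. For $h\in G_p$, let $D_p^h\alpha$ be the diagonal block of $D_p\alpha$ belonging to the subspace $(T_pX)^h$ of $h$-fixed vectors.

The entries of $D_p\alpha$ need not commute. They do satisfy Manin's relations (see \cite{CFR}), and consequently the column determinant
\[
\Det M=\sum_{\sigma}\sign(\sigma)\,M_{\sigma(1)1}M_{\sigma(2)2}\cdots M_{\sigma(l)l}
\]
of each matrix $M=1+t-D^h_p\alpha$, $t\in\R$, is a self-adjoint operator on $W_p$ commuting with $h$. The empty determinant is $1$. The signature of this operator takes over the role of the sign of the Jacobian.

\begin{theorem}\label{thm:main}
Let $\alpha$ be any endomorphism of $C_0(X)\rtimes G$.
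\begin{enumerate}
\item Every invariant, relatively open and closed subset $Z\subseteq\Fix(\alpha)$ has an index $\ind(\alpha,Z)\in\Z$. It is additive in $Z$, it is determined by the $\alpha_x$ with $x$ in an arbitrarily small neighbourhood of $Z$, and
\[
\Lef(\alpha)=\ind(\alpha,\Fix(\alpha)).
\]
In particular, $\alpha$ has a fixed point if $\Lef(\alpha)\neq0$.
\item If $p$ is an isolated fixed point, then $\ind(\alpha,Gp)$ is the mean value of a virtual character $\chi_p$ of $G_p$, the degree of the field \eqref{eq:localfield} below.
\item If $\alpha$ is differentiable at a fixed point $p$ and $p$ is nondegenerate, then $p$ is isolated and $\chi_p$ is given by signatures. When this holds at all fixed points,
\begin{equation}\label{eq:main}
\Lef(\alpha)=\sum_{Gp\subseteq\Fix(\alpha)}\frac1{|G_p|}\sum_{h\in G_p}\ \lim_{t\to0}\ \Tr_{W_p}\bigl(h\cdot\sign\Det(1+t-D^h_p\alpha)\bigr).
\end{equation}
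The limit in \eqref{eq:main} is $\chi_p(h)$. The trace is constant for small $t\ne0$, and one may put $t=0$ if $\Det(1-D_p^h\alpha)$ is invertible.
\item If $\alpha$ is $C^1$, then all fixed points become nondegenerate after composing $\alpha$ with a suitable equivariant diffeomorphism of $X$, arbitrarily close and equivariantly isotopic to the identity.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:main} computes the Lefschetz number of every $C^1$ endomorphism. For a covariant pair, $D_p\alpha$ is a direct sum of ordinary Jacobian matrices and \eqref{eq:main} becomes the main theorem of \cite{EEK}; see Corollary \ref{cor:pairs}. In general no such splitting exists. In Example \ref{ex:sphere}, $\alpha$ gives rise to a multivalued map of $X$ that has no continuous branch near the fixed points. Example \ref{ex:dihedral} shows that fixed orbits cannot be replaced by fixed irreducible representations, even for automorphisms.

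The closest later work that we know of is the following. Emerson and Meyer \cite{EM} define a Lefschetz map with values in equivariant $\K$-homology. They evaluate it on equivariant self-maps, allowing submanifolds of fixed points; see also L\"uck and Rosenberg \cite{LR}. Dell'Ambrogio, Emerson and Meyer \cite{DEM} compute traces in $\KK^G(C(X),C(X))$, for compact $G$, from a presentation of the class by a smooth geometric correspondence. These results concern equivariant morphisms of $C_0(X)$, not general endomorphisms of the crossed product. For trivial $G$, an endomorphism determines a weighted multivalued map, as in Segal's picture of connective $\K$-homology \cite{Segal}. The last assertion of (i) is then a form of Darbo's fixed point theorem \cite{Darbo}; for indices of $n$-valued maps, see \cite{Crabb}. We have not found \eqref{eq:main} in the literature even in that case.

We use the method of \cite{EEK}: Poincar\'e duality and Emerson's trace formula \cite{Emerson} turn $\Lef(\alpha)$ into a Kasparov product. In the first part of the paper we localize this product for arbitrary $\alpha$. In the second part we compute the equivariant degree of a field of commuting matrices. Here we combine the localization argument of Atiyah and Segal \cite{AS} with Hermite's method of counting real roots by a signature. The latter also underlies the Eisenbud--Levine--Khimshiashvili formula \cite{EL}, which has a version for $1$-forms on abelian quotient singularities \cite{EG}. For the trivial group, our Theorem \ref{thm:signature} is a Hermitian relative of a theorem of Agostini and Kummer \cite[Theorem B]{AK}, who express the degree of a linear projection by the symmetric matrix of a rank one Ulrich sheaf. The third part completes the proof of Theorem \ref{thm:main}. For a non-isolated set $Z$, we give $\ind(\alpha,Z)$ as a Kasparov product but do not evaluate it in closed form.

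\begin{note}
Crossed products are full, and tensor products are graded. In Clifford algebras, vectors are self-adjoint and $\xi^2=|\xi|^2$. We identify the representation ring $\Rep(\Gamma)$ of a finite group with its ring of virtual characters.
\end{note}

\section{Fundamental classes and fixed points}\label{sec:fundamental}

For $f\in C_c(X)$, the operator $\pi_x(f[g])$ has finite rank, because the action is proper. It is norm continuous in $x$, because $f$ is uniformly continuous. Hence $x\mapsto\alpha_x(a)$ is a continuous map $X\to\Comp(\cH)$ for each $a\in A$. Moreover $r_h\alpha_x(a)r_h^*=\alpha_{hx}(a)$. By the spectral theorem,
\[
\alpha_x(f)=\sum_{y\in X}f(y)P_{x,y}\qquad(f\in C_0(X))
\]
for mutually orthogonal finite rank projections $P_{x,y}$. For fixed $x$, the set of $y$ with $P_{x,y}\ne0$ is closed and discrete. Note that $W_p=P_{p,p}\cH$. Let $\rho$ be the distance on $X$, and put
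\[
\Sigma=\{(x,y)\mid P_{x,y}\neq0\},\qquad
O_\epsilon=\{x\mid (x,y)\in\Sigma\text{ for some $y$ with }\rho(x,y)<\epsilon\}.
\]

\begin{lemma}\label{lem:closed}
The set $\Sigma$ is closed and $G\times G$-invariant. Every invariant open neighbourhood $O$ of $\Fix(\alpha)$ contains $O_\epsilon$ for small $\epsilon$.
\end{lemma}

\begin{proof}
Invariance follows from covariance and the formula for $\alpha_{hx}$. If $(x_0,y_0)\notin\Sigma$, choose $f\in C_c(X)$ equal to $1$ near $y_0$ with $\alpha_{x_0}(f)=0$. Then $\|\alpha_x(f)\|<1$ for $x$ near $x_0$, so $P_{x,y}=0$ whenever $f(y)=1$. Thus $\Sigma$ is closed. Suppose that $(x_i,y_i)\in\Sigma$, $x_i\notin O$ and $\rho(x_i,y_i)\to0$. By cocompactness we may assume that $(x_i)$ converges. The limit is a fixed point outside $O$, which is impossible.
\end{proof}

\begin{remark}\label{rem:cut}
We use two standard ways of shrinking a Kasparov cycle without changing its class. If the operator is zero, we may pass to the essential submodule of the left action. If $(\cE,F)$ is a cycle for $\KK^\Gamma(\C,B)$ with $F$ invariant and self-adjoint, we may pass to the closure of $(1-F^2)\cE$. In both cases, the paths in the module that end in the submodule provide a homotopy.
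\end{remark}

We now recall the duality. Let $\ctau(X)$ be the algebra of $C_0$-sections of the Clifford bundle, and let $\Ah=\ctau(X)\rtimes G$. Write $j$ for Kasparov's descent. For $z\in\KK^G(B,\C)$, write $\bar z\in\KK(B\rtimes G,\C)$ for its integrated form, so that $\overline{z'\otimes z}=j(z')\otimes\bar z$. The following classes are needed.

\begin{itemize}
\item The class $[D]\in\KK^G(\ctau(X),\C)$ of the de Rham operator.
\item Kasparov's class $\Theta\in\RKK^G(X;\C,\ctau(X))$, which we also view in $\KK^G(C_0(X),C_0(X)\otimes\ctau(X))$. For each small $\epsilon$ it is represented by the ideal $\cF_\epsilon\subseteq C_0(X)\otimes\ctau(X)$ belonging to the open set $\{(y,x)\mid\rho(y,x)<\epsilon\}$, with the operator $\theta_\epsilon(y,x)=-\epsilon^{-1}\exp_x^{-1}(y)$.
\item The class $m\in\KK^G(A\otimes\ctau(X),\ctau(X))$ of the module $\ctau(X)\otimes\ell^2G$ with the zero operator. Here $A$ carries the trivial $G$-action and acts over $x$ by $\pi_x$, while $G$ acts geometrically on $\ctau(X)$ and by $r$ on $\ell^2G$.
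\item The class of the projection $E=\sum_g c\,g(c)[g]\in A$, where $c\in C_c(X)$ is nonnegative and $\sum_g g(c)^2=1$.
\end{itemize}
For $z\in\KK^G(C_0(X),\C)$, put $\ind_G(z)=[E]\otimes_A\bar z\in\Z$. Finally, define
\[
\iota\colon (C_0(X)\otimes\ctau(X))\rtimes G\to A\otimes\Ah,\qquad (f\otimes\varphi)[g]\mapsto f[g]\otimes\varphi[g].
\]

\begin{theorem}[Kasparov; Echterhoff--Emerson--Kim; Emerson]\label{thm:known}\leavevmode
\begin{enumerate}
\item $\Theta\otimes_{\ctau(X)}[D]=1$ in $\RKK^G(X;\C,\C)$.
\item The classes $\Deltah=[E]\otimes j(\Theta)\otimes[\iota]\in\K_0(A\otimes\Ah)$ and $\Delta=j(m)\otimes\overline{[D]}\in\KK(A\otimes\Ah,\C)$ are the fundamental classes of a Poincar\'e duality.
\item The graded trace of any $z\in\KK(A,A)$ on $\K_*(A)\otimes\Q$ is $\Deltah\otimes(z\otimes1_{\Ah})\otimes\Delta$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 4.8]{Kas88}. Part (ii) is the result of \cite[\S1]{EEK}, where these two products are written out as cycles. Part (iii) is the abstract Lefschetz theorem of \cite{Emerson}, as applied in \cite[\S3]{EEK}.

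Let $A$ act on $\ctau(X)\otimes\cH$ through the $\alpha_x$, and let $\cE_\alpha$ be the essential submodule. It carries two commuting actions of $G$. One is the action $r$ used for $m$. The other is the unitary representation $u$ obtained by extending the action of $A$ to the multipliers $[g]$. The diagonal action $\gamma_h=r_hu_h$ carries $P_{x,y}\cH$ onto $P_{hx,hy}\cH$. With this action, and with $f\otimes\varphi$ acting over $x$ by $\varphi(x)\otimes\alpha_x(f)$, the pair $(\cE_\alpha,0)$ defines a class
\[
m_\alpha\in\KK^G(C_0(X)\otimes\ctau(X),\ctau(X)).
\]

\begin{proposition}\label{prop:trace}
$\Lef(\alpha)=\ind_G\bigl(\Theta\otimes m_\alpha\otimes[D]\bigr)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:known}, it suffices to show that $[\iota]\otimes([\alpha]\otimes1)\otimes j(m)=j(m_\alpha)$. By Remark \ref{rem:cut}, $([\alpha]\otimes1)\otimes j(m)$ is the descent of $(\cE_\alpha,0)$ with the action $r$. The Hilbert module $\cE_\alpha\otimes_{\ctau(X)}\Ah$ underlying a descent does not depend on the group action. On it, $\iota((f\otimes\varphi)[g])$ acts by
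\[
\xi[k]\mapsto\bigl((f\otimes\varphi)\,u_gr_g\xi\bigr)[gk].
\]
This is the left action that defines $j(m_\alpha)$.
\end{proof}

The class $\Theta\otimes m_\alpha\otimes[D]$ is a value of the Lefschetz map of \cite{EM}. We can localize it because $m_\alpha$ has zero operator. Indeed, $\Theta\otimes m_\alpha$ is represented by $\cN_\epsilon=\overline{\cF_\epsilon\cE_\alpha}$ with the operator $\theta_\epsilon$. Over $x$, this module and operator are
\begin{equation}\label{eq:fibre}
\Cl(T_xX)\otimes\bigoplus_{\rho(y,x)<\epsilon}P_{x,y}\cH,\qquad\sum_y\theta_\epsilon(y,x)\otimes P_{x,y}.
\end{equation}
In particular, $\cN_\epsilon$ vanishes outside $O_\epsilon$.

Let $Z\subseteq\Fix(\alpha)$ be invariant and relatively open and closed. Choose disjoint invariant open sets $O\supseteq Z$ and $O'\supseteq\Fix(\alpha)\setminus Z$. By Lemma \ref{lem:closed}, $O_\epsilon\subseteq O\cup O'$ for small $\epsilon$. All operators act fibrewise, so the cycle splits into a part over $O$ and a part over $O'$. Let $\Theta_Z\in\KK^G(C_0(X),\ctau(X))$ be the class of the first part. Decreasing $\epsilon$ gives a homotopy, so $\Theta_Z$ depends neither on $\epsilon$ nor on $O$ and $O'$.

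\begin{definition}
The \emph{index} of $\alpha$ at $Z$ is $\ind(\alpha,Z)=\ind_G(\Theta_Z\otimes[D])$.
\end{definition}

By construction, the index is additive and depends only on the $\alpha_x$ with $x$ near $Z$. With Proposition \ref{prop:trace}, this proves Theorem \ref{thm:main}(i).

\section{The signature character}\label{sec:signature}

In this section, $\Gamma$ is a finite group with an orthogonal representation $V$ and a finite-dimensional unitary representation $W$. Fix an orthonormal basis $b_1,\dots,b_n$ of $V$ and an open ball $B$ about $0$. By Bott periodicity \cite[\S5]{Kas80}, $\K_0^\Gamma(\ctau(V))$ is a free $\Rep(\Gamma)$-module on the class $\beta_V$ of the vector field $x\mapsto x$.

Let $S$ be a continuous equivariant map from $\bar B$ to the odd self-adjoint elements of $\Cl(V)\otimes\End(W)$, invertible on $\partial B$. Here $W$ may be graded. Put $s_\epsilon(t)=\max(-1,\min(1,t/\epsilon))$. For small $\epsilon$, the cycle $(\ctau(B)\otimes W,s_\epsilon(S))$ defines a class $[S]\in\K_0^\Gamma(\ctau(V))$. This class is additive in $W$ and invariant under homotopies that stay invertible on $\partial B$. By Remark \ref{rem:cut}, we may compute it on any invariant open set outside which $S$ is invertible.

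A \emph{commuting field} is a continuous map $M(x)=\sum_jb_j\otimes M_j(x)$ whose components $M_j(x)$ are self-adjoint operators on $W$ that commute with each other for each $x$. Thus $M(x)=\sum_y y\otimes P_y(x)$, where $y\in V$ runs over the joint eigenvalues. We write $\ker M(x)=P_0(x)W$, and we call $x$ a \emph{zero} if this space is nonzero. In $\Cl(V)\otimes\End(W)$ we have $M(x)^2=\sum_j M_j(x)^2$, so $M(x)$ is invertible exactly when $x$ is not a zero.

\begin{definition}
Let $M$ be an equivariant commuting field on $\bar B$ with no zeros on $\partial B$. Its \emph{degree} is the virtual character $\chi_M\in\Rep(\Gamma)$ defined by $[M]=\chi_M\beta_V$.
\end{definition}

Suppose that $M$ is $C^1$ and that $x$ is a zero, with kernel projection $P$. We call $x$ \emph{simple} if $P(D_xM)P=L_x\otimes P$ for some $L_x\in\GL(V)$. Near $x$, the eigenvalues close to $0$ determine a $C^1$ subbundle with fibre $PW$ at $x$. Since $M(x)P=0$, in a $C^1$ unitary trivialization of this subbundle we have
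\begin{equation}\label{eq:simple}
M(x+\xi)=L_x\xi\otimes1+o(|\xi|).
\end{equation}
Hence simple zeros are isolated.

\begin{lemma}\label{lem:sard}
Let $M$ be a $C^1$ commuting field on an open set $\Omega\subseteq V$. There are a null set $\Omega_0\subseteq\Omega$ and countably many $C^1$ maps $y_i$, from open subsets of $\Omega$ to $V$, with the following property. If $y$ is an eigenvalue of $M(x)$ with eigenprojection $P$, then for some $i$ we have $y=y_i(x)$ and, provided $x\notin\Omega_0$,
\[
P(D_xM)P=D_xy_i\otimes P.
\]
Consequently, for almost every $v\in V$, all zeros of $M-v$ are simple.
\end{lemma}

\begin{proof}
Let $S_q$ be the set where $M$ has exactly $q$ distinct eigenvalues. Near a point of $S_q$, the eigenvalues form $q$ clusters, with $C^1$ spectral projections $Q_1,\dots,Q_q$. Put $y_i=\Tr(MQ_i)/\Tr Q_i$. On $S_q$ each cluster is a single point, so the $C^1$ map $(M-y_i)Q_i$ vanishes there. The derivative of a $C^1$ map vanishes almost everywhere on its zero set. Compressing this derivative by $Q_i$ gives $Q_i(DM)Q_i=Dy_i\otimes Q_i$ almost everywhere on $S_q$. Now cover each $S_q$ by countably many such neighbourhoods.

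For the last assertion, choose $v$ outside the sets $y_i(\Omega_0)$ and outside the critical values of the $y_i$. All these sets are null, since the $y_i$ are $C^1$ maps between spaces of equal dimension.
\end{proof}

For $h\in\Gamma$, let $M^h$ be the commuting field on $B^h=B\cap V^h$ obtained by restricting $M$ and projecting its values orthogonally to $V^h$. Its components commute with $h$. Note that $M^h$ may have zeros where $M$ has none.

\begin{proposition}\label{prop:count}
Let $M$ be an equivariant $C^1$ commuting field on $\bar B$ with no zeros on $\partial B$, and let $h\in\Gamma$. Let $v\in V^h$ be small and such that all zeros of $M^h-v$ are simple, with linear parts $L_x\in\GL(V^h)$. Then
\[
\chi_M(h)=\sum_x\sign(\det L_x)\,\Tr\bigl(h\mid\ker(M(x)-v)\bigr),
\]
where $x$ runs over the zeros of $M-v$ in $B^h$.
\end{proposition}

\begin{proof}
We may assume that $h$ generates $\Gamma$ and, after a homotopy, that $v=0$. Write $V=V^h\oplus V^\perp$. The algebra $\Cl(V^\perp)$ acts equivariantly on the graded space $\Lambda=\Lambda^*_\C V^\perp$. Restricting to $V^h$ and applying this representation gives an $\Rep(\Gamma)$-linear map
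\[
\lambda\colon\K_0^\Gamma(\ctau(V))\to\K_0^\Gamma(\ctau(V^h)),\qquad\lambda(\beta_V)=[\Lambda]\,\beta_{V^h}.
\]
The class $\lambda[M]$ is that of $M|_{B^h}$, viewed as a map to $\Cl(V^h)\otimes\End(\Lambda\otimes W)$. This map fails to be invertible only at the zeros of $M$ in $B^h$. They form a compact set of simple zeros of $M^h$, so there are finitely many. Thus $\lambda[M]$ is a sum of contributions from small balls around them.

Near such a zero $x$, split off the spectral subbundle with fibre $\ker M(x)$ at $x$, and trivialize it equivariantly. On its complement $M$ is invertible and contributes nothing. On the subbundle, write $M=M^h+M^\perp$. The two summands anticommute in the Clifford algebra, so $(M^h+tM^\perp)^2\geq(M^h)^2$. Since $\ker M(x)\subseteq\ker M^h(x)$, the expansion \eqref{eq:simple} holds for $M^h$ on this subbundle. We may therefore deform $M$ first to $M^h$ and then to $x+\xi\mapsto L_x\xi\otimes1$. As $\Gamma$ acts trivially on $V^h$, the contribution of $x$ is
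\[
\sign(\det L_x)\,[\ker M(x)]\,[\Lambda]\,\beta_{V^h}.
\]
Sum over $x$, compare with $\lambda[M]=\chi_M[\Lambda]\beta_{V^h}$, and evaluate the coefficients at $h$. The value of $[\Lambda]$ is $\det(1-h|_{V^\perp})\ne0$, and it can be cancelled.
\end{proof}

We turn to linear commuting fields, which we call \emph{pencils}. A pencil is a matrix $(M_{jk})$ of self-adjoint operators such that the operators $M_j(x)=\sum_kM_{jk}x_k$ commute for each $x$. We call it \emph{nondegenerate} if $0$ is its only zero.

In the algebra $\Lambda^*V\otimes\End(W)$, commutativity says that $M(x)\wedge M(x)=0$. Hence the elements $\psi_k=M(b_k)$ anticommute, and $x\mapsto M(x)$ extends to an algebra homomorphism on $\Lambda^*V$. With $\omega=b_1\wedge\dots\wedge b_n$ we have
\[
\psi_1\cdots\psi_n=\omega\otimes\Det M.
\]
In particular, $\Det M$ does not depend on the basis. Cramer's rule in part (i) of the next lemma and the commutativity in part (iii) are known for Manin matrices \cite{CFR}. We include the short proofs.

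\begin{lemma}\label{lem:det}
Let $M$ be a pencil and $J=\Det M$.
\begin{enumerate}
\item $J$ is self-adjoint, and there are self-adjoint polynomials $C_{kj}$ in the entries of $M$ with $\sum_jC_{kj}M_{jl}=\delta_{kl}J$. If $J$ is invertible, then $M$ is nondegenerate.
\item If $P$ is an eigenprojection of $M(x)$ for some $x\in V$, then $PJP=\Det(PMP)$.
\item Suppose that $J$ is invertible and $v\in V$. Then the operators $N_k(v)=J^{-1}\sum_jC_{kj}v_j$ commute. For $z\in\C^n$ and $w\in W$, we have $N_k(v)w=z_kw$ for all $k$ if and only if $M_j(z)w=v_jw$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give $\Lambda^*V\otimes\End(W)$ the involution that reverses exterior products and takes adjoints. It fixes each $\psi_k$. It multiplies a product of $q$ of the $\psi_k$ by $(-1)^{q(q-1)/2}$, and it acts on $\Lambda^qV$ by the same sign. So all such products have self-adjoint coefficients. Put $\Psi_k=(-1)^{n-k}\psi_1\cdots\widehat{\psi_k}\cdots\psi_n$, and define $C_{kj}$ by $\Psi_kb_j=\omega\otimes C_{kj}$. Then $\Psi_k\psi_l=\delta_{kl}\,\omega\otimes J$ is the required identity. It shows that $x_kJw=0$ for all $k$ whenever $w\in\ker M(x)$.

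(ii) Let $y$ be the eigenvalue, and let $d=M(x)-y$ act on $\Lambda^*V\otimes W$. Then $d^2=0$, and $d$ vanishes on $\Lambda^*V\otimes PW$. On every other eigenspace, $d$ is exterior multiplication by a nonzero vector and hence is exact. So the cohomology of $d$ is $\Lambda^*V\otimes PW$, and an operator that commutes or anticommutes with $d$ induces on it its compression by $P$. Each $\psi_k$ anticommutes with $d$. Therefore $P\psi_1\cdots\psi_nP=(P\psi_1P)\cdots(P\psi_nP)$.

(iii) The block matrix $N_{kj}=J^{-1}C_{kj}$ is a left inverse of $(M_{jk})$ on the finite-dimensional space $W^n$. So it is the inverse, which gives the last assertion. Taking adjoints in $NM=1$ gives $\sum_jM_j(x)N_{kj}^*=x_k$. Since the $M_j(x)$ commute, we can define a map between spaces of $W$-valued polynomials by
\[
\Phi\colon W[y_1,\dots,y_n]\to W[x_1,\dots,x_n],\qquad q(y)w\mapsto q(M_1(x),\dots,M_n(x))w.
\]
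Then $\Phi\circ\sum_jN_{kj}^*y_j=x_k\Phi$. The image of $\Phi$ contains $W$ and is stable under each $x_k$, so $\Phi$ is onto. It preserves degrees, so it is bijective. Hence the operators $\sum_jN_{kj}^*y_j=\Phi^{-1}x_k\Phi$ commute. Put $y=v$ and take adjoints.
\end{proof}

We write $M+t$ for the pencil $x\mapsto M(x)+tx\otimes1$.

\begin{theorem}\label{thm:signature}
Let $M$ be a nondegenerate equivariant pencil and $h\in\Gamma$. For all small $t\neq0$, the operator $\Det(M^h+t)$ is invertible and
\[
\chi_M(h)=\Tr\bigl(h\cdot\sign\Det(M^h+t)\bigr).
\]
The formula also holds for $t=0$ if $\Det M^h$ is invertible.
\end{theorem}

We call this function of $h$ the \emph{signature character} of $M$. For $W=\C$ it is the orientation character of \cite{EEK}.

\begin{proof}
The operator $\Det(M^h+t)$ is a polynomial in $t$ with leading coefficient $1$. So it is invertible for all but finitely many $t$. Also $\chi_{M+t}=\chi_M$ for small $t$, by homotopy invariance. It therefore suffices to treat the case where $t=0$ and $J=\Det M^h$ is invertible.

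By Lemma \ref{lem:sard}, we may choose a small $v\in V^h$ such that all zeros of $M^h-v$ are simple. Let $N_k=N_k(v)$ be the commuting operators that Lemma \ref{lem:det}(iii) attaches to $M^h$. The zeros of $M^h-v$ are their real joint eigenvalues, and so they lie in $B^h$ when $v$ is small. The $N_k$ commute with $h$. They are symmetric for the nondegenerate $h$-invariant form $(w,w')\mapsto\langle Jw,w'\rangle$, because the $JN_k$ are self-adjoint. Decompose $W=\bigoplus_zW_z$ into their joint generalized eigenspaces. Then $W_z$ is $J$-orthogonal to $W_{z'}$ unless $z'=\bar z$.

We have
\[
\Tr(h\cdot\sign J)=\sum_\mu\mu\cdot\mathrm{signature}\bigl(J|_{\ker(h-\mu)}\bigr),
\]
where $\mu$ runs over the eigenvalues of $h$. So this number is additive over $h$-invariant $J$-orthogonal decompositions of $W$. If $z$ is not real, then $W_z\oplus W_{\bar z}$ is the sum of two $h$-invariant isotropic subspaces, and it contributes $0$.

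Let $z=x$ be real. The joint eigenspace in $W_x$ is $K_x=\ker(M^h(x)-v)$. The zero $x$ is simple, so by Lemma \ref{lem:det}(ii) the form on $K_x$ is $\det L_x$ times the inner product. In particular it is definite. The $J$-orthogonal complement of $K_x$ in $W_x$ is thus invariant under the $N_k$ and contains no joint eigenvector, so it is zero. We obtain
\[
\Tr(h\cdot\sign J)=\sum_x\sign(\det L_x)\,\Tr(h\mid K_x).
\]
Finally, $K_x=\bigoplus_{y\in V^\perp}\ker(M(x)-v-y)$, where $V^\perp$ is the orthogonal complement of $V^h$. The element $h$ carries the summand indexed by $y$ to the one indexed by $hy$, and it fixes only $y=0$. Hence $\Tr(h\mid K_x)=\Tr(h\mid\ker(M(x)-v))$. Proposition \ref{prop:count} completes the proof.
\end{proof}

\section{The Lefschetz theorem}\label{sec:lefschetz}

We return to an endomorphism $\alpha$ of $A$. Let $p$ be a fixed point, and put $\Gamma=G_p$, $V=T_pX$ and $W=W_p$. Identify a small ball $B_R$ about $p$ with a ball in $V$ by the exponential map. Trivialize $TX$ over it by radial parallel transport. For $x,y\in B_R$, put $\vartheta(y,x)=-\exp_x^{-1}(y)\in V$. The map $\vartheta(y,x)-(x-y)$ vanishes on the diagonal, and its $y$-derivative vanishes at $(0,0)$. So we may choose $R$ such that
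\begin{equation}\label{eq:flat}
|\vartheta(y,x)-(x-y)|\leq\tfrac12|x-y|\qquad(x,y\in B_R).
\end{equation}
We also require that the translates $gB_R$, for $g\in G/\Gamma$, are disjoint and that $P_{p,y}=0$ for $0<|y|\leq R$.

By Lemma \ref{lem:closed}, there is a ball $B=B_\delta$, with $\delta<R/2$, such that $P_{x,y}=0$ whenever $x\in\bar B$ and $R/2\leq|y|\leq R$. Let $\kappa\in C_c^\infty(B_R)$ be radial and equal to $1$ on $B_{R/2}$. Then
\[
Q(x)=\alpha_x(\kappa)=\sum_{|y|<R}P_{x,y}
\]
is a continuous family of finite rank projections on $\bar B$. Their ranges form a $\Gamma$-vector bundle under $\gamma$, with fibre $W$ at $p$. After shrinking $B$, we obtain an equivariant unitary trivialization $U(x)\colon W\to Q(x)\cH$, with $U(p)=1$, as the polar part of $|\Gamma|^{-1}\sum_h\gamma_hQ(h^{-1}x)\gamma_h^{-1}|_W$. Put
\begin{equation}\label{eq:localfield}
T(x)=\sum_{|y|<R}y\otimes U(x)^*P_{x,y}U(x),\qquad M_p(x)=x\otimes1-T(x).
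\end{equation}
The components of $T$ are $T_j(x)=U(x)^*\alpha_x(f_j)U(x)$, where $f_j(y)=\kappa(y)y_j$. Thus $T$ and $M_p$ are equivariant commuting fields, and the zeros of $M_p$ are the fixed points of $\alpha$ in $\bar B$. If $\alpha$ is $C^1$, then so are $Q$, $U$ and $T$, because $\gamma_hQ(x)=r_h\alpha_x([h]\kappa)$.

If $p$ is isolated, we shrink $B$ so that $p$ is the only fixed point in $\bar B$, and we define $\chi_p=\chi_{M_p}$. For $C^1$ endomorphisms, Proposition \ref{prop:count} computes $\chi_p$ whether or not $p$ is degenerate. The next proposition is Theorem \ref{thm:main}(ii).

\begin{proposition}\label{prop:isolated}
If $p$ is an isolated fixed point, then
\[
\ind(\alpha,Gp)=\frac1{|\Gamma|}\sum_{h\in\Gamma}\chi_p(h).
\]
\end{proposition}

\begin{proof}
In the definition of $\Theta_{Gp}$, take $O=GB$, $O'=X\setminus G\bar B$ and $\epsilon<R/2$ small. The cycle is then the direct sum of its parts over the balls $gB$, for $g\in G/\Gamma$. By \eqref{eq:fibre}, only points $y\in gB_R$ occur over $gB$.

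For $0\leq t\leq1$, let $f\in C_0(X)$ act over $gx\in gB$ by $\sum_{|y|<R}f(g(ty))P_{gx,gy}$. These representations are equivariant and commute with the operator. For $f\in C_c(X)$, only finitely many cosets contribute. So they define a homotopy of cycles. At $t=1$ we have the original cycle, and at $t=0$ the left action factors through the restriction map $q\colon C_0(X)\to C_0(Gp)$. Hence $\Theta_{Gp}=q^*\nu$ for a class $\nu\in\KK^G(C_0(G/\Gamma),\ctau(X))$.

For any $G$-algebra $C$, consider the compression map
\[
\KK^G(C_0(G/\Gamma),C)\to\KK^\Gamma(\C,C).
\]
It restricts the group to $\Gamma$ and the left action to the summand $\C$ at the identity coset, and it is natural in $C$. It sends $\nu$ to the class of the part of the cycle over $B$. Put
\[
\widetilde M(x)=\sum_{|y|<R}\vartheta(y,x)\otimes U(x)^*P_{x,y}U(x),\qquad F=s_\epsilon(\widetilde M).
\]
Since $|\vartheta(y,x)|=\rho(y,x)$, the part over $B$ is the closure of $(1-F^2)(\ctau(B)\otimes W)$ with the operator $F$. By Remark \ref{rem:cut}, its class is $[\widetilde M]$. By \eqref{eq:flat}, the straight line from $\widetilde M$ to $M_p$ has no zeros on $\partial B$. So this class is $\chi_p\beta_V$, where $\beta_V$ is regarded in $\K^\Gamma_0(\ctau(B))$ and then mapped to $\K^\Gamma_0(\ctau(X))$.

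Now $\vartheta(0,x)=x$, so the image of $\beta_V$ is the fibre of $\Theta$ at $p$. By Theorem \ref{thm:known}(i), its product with $[D]$ is $1\in\Rep(\Gamma)$. Thus $\nu\otimes[D]$ compresses to $\chi_p$. For $C=\C$, compression is an isomorphism onto $\Rep(\Gamma)$, with inverse given by induction; this is the imprimitivity theorem. So $\ind(\alpha,Gp)$ is the trace of $E$ in the virtual representation of $A$ induced from $\chi_p$ at $p$. Adding up the diagonal blocks, we find that this trace is
\[
\sum_{g\in G/\Gamma}c(gp)^2\sum_{h\in\Gamma}\chi_p(h)=\frac1{|\Gamma|}\sum_{h\in\Gamma}\chi_p(h).\qedhere
\]
\end{proof}

For an equivariant diffeomorphism $\eta$ of $X$, define $\alpha^\eta(f[g])=\alpha((f\circ\eta^{-1})[g])$.

\begin{lemma}\label{lem:derivative}
\leavevmode
\begin{enumerate}
\item If $\alpha$ is differentiable at $p$, then $D_p\alpha$ does not depend on the choices in \eqref{eq:derivative}. It is an equivariant pencil, and $T(x)=(D_p\alpha)(x)+o(|x|)$.
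\item Let $\alpha$ be $C^1$ and let $\eta$ be close to the identity. The fixed points of $\alpha^\eta$ in $B$ are the zeros of $\eta-T$. At such a zero $x$, with kernel projection $P$, we have
\[
P\,D_x(\eta-T)\,P=D_x\eta\cdot(1-D_x\alpha^\eta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha_x(f)P_{x,y}=P_{x,y}\alpha_x(f)=f(y)P_{x,y}$. Hence, for $\xi\in T_xX$, the map $f\mapsto P_{x,y}\,\partial_\xi\alpha_x(f)\,P_{x,y}$ is a derivation at the point $y$. So it depends only on $df(y)$, and linearly. This gives the independence of choices and the chain rule.

For $f_j(y)=\kappa(y)y_j$ we have $\alpha_p(f_j)=0$. Since $U$ is continuous, it follows that $T_j(x)=\sum_k(D_p\alpha)_{jk}x_k+o(|x|)$. Therefore $(D_p\alpha)(x)=\lim_{s\to0}T(sx)/s$ is an equivariant commuting field. This proves (i).

A point $x$ is fixed by $\alpha^\eta$ exactly when $P_{x,\eta(x)}\neq0$, which gives the first claim of (ii). Next,
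\[
U^*\,\partial_\xi\alpha_x(f_j)\,U=\partial_\xi T_j+[U^*\partial_\xi U,T_j].
\]
Compression by an eigenprojection of $T(x)$ kills the commutator. The formula now follows from the chain rule applied to $f_j\circ\eta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
If $p$ is nondegenerate, then $L=1-D_p\alpha$ is a nondegenerate pencil. By homogeneity, $L(x)$ has an inverse of norm $O(|x|^{-1})$ in $\Cl(V)\otimes\End(W)$. By Lemma \ref{lem:derivative}(i), $M_p(x)=L(x)+o(|x|)$. So the straight line from $M_p(x)$ to $L(x)$ consists of invertible elements for small $x\ne0$. Hence $p$ is isolated and $\chi_p=\chi_L$, which Theorem \ref{thm:signature} evaluates. If all fixed points are isolated, they form finitely many orbits, by cocompactness. Then \eqref{eq:main} follows from Theorem \ref{thm:main}(i) and Proposition \ref{prop:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
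The orders of the isotropy groups are bounded, so we may use descending induction on them. Let $X_{>k}$ be the closed set where $|G_x|>k$, and let $S$ be the submanifold where $|G_x|=k$. Suppose that all fixed points in $X_{>k}$ are nondegenerate. It suffices to make the fixed points in $S$ nondegenerate by a small equivariant isotopy supported away from $X_{>k}$.

The fixed points in $X_{>k}$ are isolated, so $F=\Fix(\alpha)\cap S$ is closed and therefore compact modulo $G$. In the chart at a point $p\in F$, we have $S\cap B=B\cap V^\Gamma$. Choose smooth invariant vector fields $\xi_1,\dots,\xi_l$ that span $T_xS$ at every $x\in F$ and are supported in a closed invariant set $K$ disjoint from $X_{>k}$. For $s\in\R^l$, let $\eta_s$ be the time one flow of $\sum s_i\xi_i$. It is equivariant and preserves $S$. Since $K\cap S$ is compact modulo $G$ and $\Sigma$ is closed, the fixed points of $\alpha^{\eta_s}$ in $S$ are close to $F$ for small $s$. So, modulo $G$, they lie in finitely many of the sets $B\cap V^\Gamma$, and we may assume that $s\mapsto\eta_s(x)\in V^\Gamma$ is a submersion for all $x$ in these sets.

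Fix one of these sets, and let $T'$ be the $V^\Gamma$-component of $T$ on it. Apply Lemma \ref{lem:sard} to $T'$, obtaining maps $y_i$ and a null set $\Omega_0$. Each set
\[
Y_i=\{(x,s)\mid\eta_s(x)=y_i(x)\}
\]
is a $C^1$ manifold of dimension $l$, and its projection to the first coordinate is a submersion. So the part of $Y_i$ over $\Omega_0$ is null, and so is its projection to $\R^l$. The critical values of $Y_i\to\R^l$ also form a null set. Choose a small $s$ outside all these null sets, for all the charts, and put $\eta=\eta_s$. Then all zeros of $\eta-T'$ in $B\cap V^\Gamma$ are simple.

The fixed points of $\alpha^\eta$ in $S$ are among these zeros, so they are isolated in $S$. They also form a closed set, as before, and hence finitely many orbits. Let $x$ be one of them, and let $P$ be the projection onto $\ker(\eta(x)-T(x))$. The $V^\Gamma$-block of the pencil $PD_x(\eta-T)P$ is $L_x\otimes1$ with $L_x$ invertible.

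Near $x$, replace $\eta(z)$ by $\eta(z)+t\kappa_x(z)z^\perp$. Here $z^\perp$ is the component of $z$ orthogonal to $V^\Gamma$, and $\kappa_x$ is a $\Gamma$-invariant bump function with small support, equal to $1$ near $x$. Extend this modification equivariantly, and do the same at the other orbits. It does not change $\eta$ on $S$ or near $X_{>k}$. It adds to the pencil $t$ times the projection onto $(V^\Gamma)^\perp$. The determinant of the new pencil is a polynomial in $t$ with leading coefficient $(\det L_x)\cdot1$, so it is invertible for small $t\neq0$. By Lemmas \ref{lem:det}(i) and \ref{lem:derivative}(ii), $x$ is now nondegenerate. Letting first $t$ and then $s$ tend to $0$ gives the isotopy.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We now specialize it to covariant pairs. When $\zeta$ is an automorphism, the next statement is the main theorem of \cite{EEK}.

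\begin{corollary}\label{cor:pairs}
Let $\zeta$ be an endomorphism of $G$, and let $\phi\colon X\to X$ be a proper smooth map with $\phi(\zeta(g)x)=g\phi(x)$. Let $\alpha(f[g])=(f\circ\phi)[\zeta(g)]$. Put $L_p=\{g\mid\phi(gp)=p\}$, and assume that $1-D_p(\phi\circ g)$ is invertible for all $p$ and all $g\in L_p$. Let $G_p$ act on $L_p$ by $h\cdot g=\zeta(h)gh^{-1}$, with stabilizers $\Gamma_{p,g}$. Then
\[
\Lef(\alpha)=\sum_{Gp}\ \sum_{g\in G_p\backslash L_p}\frac1{|\Gamma_{p,g}|}\sum_{h\in\Gamma_{p,g}}\sign\det\bigl(1-D_p(\phi\circ g)|_{(T_pX)^h}\bigr).
\]
\end{corollary}

\begin{proof}
We have $\alpha_x(f)e_g=f(\phi(gx))e_g$. So $W_p$ is the permutation representation $\ell^2(L_p)$, and $D_p\alpha=\bigoplus_{g\in L_p}D_p(\phi\circ g)$. All fixed points are therefore nondegenerate. The operator $\Det(1+t-D_p^h\alpha)$ is diagonal, so only those $g$ with $h\cdot g=g$ contribute to the trace in \eqref{eq:main}. For such $g$, the map $D_p(\phi\circ g)$ commutes with $h$, and the contribution is the displayed sign. Now group the $g$ into $G_p$-orbits.
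\end{proof}

\begin{remark}
Let $\omega$ be a $2$-cocycle on $G$ with values in a finite subgroup of the circle. The twisted crossed product $C_0(X)\rtimes_\omega G$ is a direct summand of $C_0(X)\rtimes\widetilde G$, for a finite central extension $\widetilde G$ of $G$. An endomorphism of this summand extends by zero with the same Lefschetz number. So Theorem \ref{thm:main} covers these twisted algebras too.
\end{remark}

We end with two examples that do not come from pairs $(\phi,\zeta)$.

\begin{example}\label{ex:sphere}
Let $G=\{1,s\}$ act on $X=\C\cup\{\infty\}$ by complex conjugation. Put
\[
Y(z)=2\begin{pmatrix}0&z&0\\0&0&z\\\bar z&0&0\end{pmatrix},\qquad
J_0=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
Then $Y(z)$ is normal and $J_0Y(\bar z)J_0=Y(z)^*$. So the formulas
\[
\alpha(f)(z)=f(Y(z)),\qquad\alpha(f)(\infty)=f(\infty),\qquad\alpha([s])=[s]\otimes J_0
\]
define a homomorphism $A\to A\otimes M_3(\C)$. The eigenvalues of $Y(z)$ are the cube roots of $8z^2\bar z$. They have modulus $2|z|$, and they are permuted cyclically as $z$ goes around $0$. The fixed points are $0$ and $\infty$. At each of them $W=\C^3\oplus\C^3$, and $s$ acts by $J_0\oplus J_0$.

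At $0$, the two summands of $1-D_0\alpha$ are the pencils $z-Y(z)$ and $z-Y(\bar z)$. A pencil written in complex notation as $az+b\bar z$ has determinant $aa^*-b^*b$. In our case the determinants are
\[
\begin{pmatrix}1&-2&0\\-2&5&-2\\0&-2&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&0&-2\\0&-3&0\\-2&0&1\end{pmatrix}.
\]
Their signatures are $1$ and $-1$, so $\chi_0(1)=0$. For $h=s$, both determinants equal $1-\frac12(Y(1)+Y(1)^*)$. This operator is $-1$ on the $s$-fixed vector $(1,1,1)$. It is $2$ on the orthogonal complement, where $s$ has trace $0$. Thus $\chi_0(s)=-2$, and the index at $0$ is $-1$.

In the coordinate $1/z$ at $\infty$, the derivative halves the modulus. So $1-D_\infty\alpha$ is homotopic to $1$ through nondegenerate pencils, and $\chi_\infty$ is the character of $W$. The index at $\infty$ is $(6+2)/2=4$. Hence $\Lef(\alpha)=3$.

For comparison, $\K_0(A)\cong\Rep(G)$, and $\alpha$ multiplies by the representation $s\mapsto J_0$. This has trace $4$. The group $\K_1(A)\cong\Z$ is detected on the fixed circle, where the one $s$-invariant eigenvalue $x\mapsto2x$ has degree one. This gives $4-1=3$ again.
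\end{example}

\begin{example}\label{ex:dihedral}
Let $G$ be the infinite dihedral group generated by $x\mapsto-x$ and $x\mapsto x+1$ on $\R$, and let $\varepsilon\colon G\to\{\pm1\}$ be its orientation character. Put $\phi(x)=x-\frac1{10}\sin2\pi x$, and consider the automorphism
\[
\alpha(f[g])=\varepsilon(g)(f\circ\phi)[g].
\]
The fixed orbits are those of $0$ and $\frac12$. The values of $\chi_p$ at the identity and at the reflection are $(2,-2)$ for $p=0$ and $(0,-2)$ for $p=\frac12$. So $\Lef(\alpha)=0-1=-1$. Indeed $\K_1(A)=0$, and $\alpha$ acts on
\[
\K_0(A)\cong\{(a,b,c,d)\in\Z^4\mid a+b=c+d\}
\]
by interchanging $a$ with $b$ and $c$ with $d$, which has trace $-1$. However, $\alpha$ interchanges the two irreducible representations over each fixed orbit. Hence it fixes no point of the spectrum of $A$, although its Lefschetz number is nonzero.
\end{example}

\end{document}
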